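\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Comparison and ratios of $\alpha$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the uniform boundary Harnack inequality of Bogdan,
Kulczycki and Kwa\'snicki for the fractional Laplacian on arbitrary open sets.
The proof consists in evaluating the operator at a single maximum point.
The method also shows that ratios of Poisson kernels and of Green functions are
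H\"older continuous up to the boundary, uniformly in the open set.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it MS Classification}\/: 31B25, 35R11 (Primary),
31C35, 60J45 (Secondary).\\
{\it Key words and phrases}\/: boundary Harnack inequality, fractional
Laplacian, maximum principle.}}

\section{Main results and introduction}\label{sec:intro}

Fix an integer $d\geq 1$ and $\alpha\in(0,2)$. We write $L=\Delta^{\alpha/2}$
for the fractional Laplacian,
\begin{equation}\label{eq:L}
  Lu(x)=\lim_{\sigma\to0^+}\int_{|y-x|>\sigma}[u(y)-u(x)]\,\nu(x,y)\,dy\,,
  \qquad \nu(x,y)=\frac{\mathcal A}{|x-y|^{d+\alpha}}\,,
\end{equation}
where $\mathcal A>0$ is chosen so that $L$ has the symbol $-|\xi|^\alpha$.
Let $D\subset\Rd$ be any nonempty open set. Its Green function for $L$ is
denoted by $G_D$, and its Poisson kernel is
\begin{equation}\label{eq:P}
  P_D(x,y)=\int_D G_D(x,v)\,\nu(v,y)\,dv\in(0,\infty]\,,
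  \qquad x\in D,\ y\in D^c\,.
\end{equation}
Let $B_r=\{x\in\Rd:|x|<r\}$. Our purpose is to give a simple proof of the
uniform boundary Harnack principle of Bogdan, Kulczycki and Kwa\'snicki
\cite[Theorem~1]{BKK}.

\begin{theorem}[UBHP]\label{th:bhp}
For all open $D\subset\Rd$, $r>0$, $x_1,x_2\in D\cap B_{r/2}$ and
$y_1,y_2\in D^c\cap B_r^c$,
\begin{equation}\label{eq:bhp}
  P_D(x_1,y_1)P_D(x_2,y_2)\leq C_{d,\alpha}\,P_D(x_1,y_2)P_D(x_2,y_1)\,,
\end{equation}
where the constant $C_{d,\alpha}$ is determined by $d$ and $\alpha$ alone.
\end{theorem}

The argument runs as follows. Given two normalized harmonic functions $f$ and
$g$, we consider $v=(f-Mg)^+$ with $M$ large. Because $L$ is nonlocal, $Lv$ is
large at {\it every}\/ point of $B_{3r/4}$ where $v>0$. On the other hand, if
$v$ is positive somewhere in $B_{r/2}$, then $Lv$ is bounded above at
{\it some}\/ such point. This is a calculus lemma, which involves no domain and
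no equation. Hence $f\leq Mg$ on $B_{r/2}$.

The same comparison, when iterated, gives a stronger statement.

\begin{theorem}\label{th:holder}
There are $\gamma>0$ and $C<\infty$, determined by $d$ and $\alpha$, such that
for all open $D\subset\Rd$, $r>0$, $0<t\leq1/2$, $x_1,x_2\in D\cap B_{tr}$ and
$y_1,y_2\in D^c\cap B_r^c$,
\begin{equation}\label{eq:holder}
  P_D(x_1,y_1)P_D(x_2,y_2)\leq(1+Ct^\gamma)\,P_D(x_1,y_2)P_D(x_2,y_1)\,.
\end{equation}
If instead $y_1,y_2\in D\setminus\overline{B}_r$, then \eqref{eq:holder} holds
with $G_D$ in place of $P_D$.
\end{theorem}

Theorem~\ref{th:holder} adds a power rate to the oscillation estimate
\cite[Lemma~8]{BKK}, on which the Martin representation in \cite{BKK} is built.
We do not revisit the derivation of that representation. A power rate is known
for Lipschitz domains \cite{B,RS}. For arbitrary open sets we know only of
convergence without a stated rate \cite{BKK,JK}.

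The boundary Harnack principle for $\Delta^{\alpha/2}$ originates with Bogdan
\cite{B} and Song and Wu \cite{SW}, whose constants depend on the geometry of
$D$. In \cite{BKK}, Theorem~\ref{th:bhp} is obtained from an approximate
factorization of Poisson integrals. That proof combines a bound for the harmonic
measure by the mean exit time, an average of M.~Riesz' Poisson kernels over a
range of radii, and decompositions of harmonic measures of nested sets. Related
schemes cover more general processes \cite{KSV,BKuK}, and Cao and Chen \cite{CC}
prove a very general uniform inequality by the probabilistic box method. The
shortest earlier argument known to us, and the closest to ours, is due to
Ros-Oton and Serra \cite{RS}, see also \cite[Section~4.3]{FR}. It uses two half
Harnack inequalities and then a barrier made of two bump functions. One bump is
placed in a ball contained in $D$, so the constant depends on the radius of that
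ball, and the result is not uniform. The proof given here is uniform, and it
needs no Harnack inequality and no estimate of exit times, harmonic measures or
kernels of the ball.

Several devices used below are borrowed. Normalization by a weighted integral
appears in \cite{BKK} and \cite{RS}. The barrier which blows up like the power
$-d$ of the distance to a sphere, and the small ball around the contact point,
come from Caffarelli and Silvestre \cite[Theorem~5.1]{CS}, who combine them with
an $L^\varepsilon$ estimate to bound subsolutions. Reading an integral bound off
the equation at a contact point is an idea found in \cite{S}, see also
\cite[Theorem~2.2]{RS}. Working with the sign of $f-Mg$ follows the ``almost
positivity'' lemmas for obstacle problems, see \cite{CRS}, and the proof of the
classical boundary Harnack principle by De~Silva and Savin \cite{DS}. What we
add is that one contact point does all of this work, with no reference to $D$.
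For Theorem~\ref{th:holder} we use Birkhoff's idea of contracting cones
\cite{Bi}, with cones of log-Lipschitz functions familiar from the theory of
transfer operators \cite{Li}.

Section~\ref{sec:prelim} fixes notation and recalls two classical facts.
Theorem~\ref{th:bhp} is proved in Section~\ref{sec:bhp}, and nothing after that
section is needed for it. Theorem~\ref{th:holder} is proved in
Section~\ref{sec:limits}. Section~\ref{sec:misc} contains complements.

\section{Preliminaries}\label{sec:prelim}

We write $B(x,r)$ for open balls, and $u^\pm=\max(\pm u,0)$. Functions are Borel.
Constants denoted by $c_i$ and $C_i$ are positive and depend on $d$ and $\alpha$
only. Put
$$
  w(y)=\frac{\mathcal A}{(1+|y|)^{d+\alpha}}\,,\qquad
  \Lambda(u)=\int_\Rd u(y)w(y)\,dy\,,\qquad \kappa=5^{d+\alpha}\,.
$$
For $x\in B_3$ and $0<\rho\leq1$ we have
\begin{align}
  \nu(x,y)&\geq\kappa^{-1}w(y) &&\text{for all } y\,,\label{eq:lower}\\
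  \nu(x,y)&\leq\kappa\rho^{-d-\alpha}w(y) &&\text{if } |y-x|\geq\rho\,.
  \label{eq:upper}
\end{align}
Indeed, $|x-y|\leq3(1+|y|)$, and in the second case
$1+|y|\leq4+|x-y|\leq5|x-y|/\rho$.

For open $U$ let $G_Uh(x)=\int_UG_U(x,v)h(v)\,dv$ if $x\in U$, and $G_Uh=0$ on
$U^c$. Besides translation invariance and the scaling
$G_{kU}(kx,kv)=k^{\alpha-d}G_U(x,v)$, we use two qualitative facts, valid for all
$d$ and $\alpha$.
\begin{itemize}
\item[(A)] If open sets $U_n$ increase to $D$, then $G_{U_n}$ increase to $G_D$
on $D\times D$.
\item[(B)] If $U$ is a bounded open set with smooth boundary and $h$ is smooth
near $\overline U$, then $G_Uh$ is continuous on $\Rd$, and $LG_Uh=-h$ at every
point of $U$.
\end{itemize}
For (A) see \cite{La,BH}. Fact (B) is the classical solvability of the Dirichlet
problem on smooth sets, see \cite{La,BB}, or \cite[Proposition~1.1 and
Section~2]{RS0}. It rests on an exterior barrier and interior smoothness, not on
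any boundary Harnack principle, and it contributes no constant to our estimates.
Recall also that every open $D$ is the union of an increasing sequence of bounded
open sets $U_n$ with smooth boundaries and $\overline U_n\subset D$.

\section{Comparison of Poisson kernels}\label{sec:bhp}

In the next two lemmas $z\in B_2$ is fixed, so that $B(z,1)\subset B_3$. The
functions $v$, $f$, $g$ are nonnegative and bounded on $\Rd$, and continuous on
$B(z,1)$.

\begin{lemma}\label{lem:point}
Suppose that $v(z)>0$ and that $Lv$ exists on $B(z,1)\cap\{v>0\}$. Then this set
contains a point $x$ such that $Lv(x)\leq C_1\Lambda(v)$.
\end{lemma}

\begin{proof}
We may assume that $\Lambda(v)=1$. The constants $\varepsilon\in(0,1/4]$ and
$K>0$ will be chosen below. Let $\varphi(y)=(1-|y-z|^2)^{-d}$. Since $\varphi$
blows up at $\partial B(z,1)$, the function $v-K\varphi$ attains its maximum over
$B(z,1)$ at some point $x$. Put $\delta=1-|x-z|^2$ and $\rho=\varepsilon\delta$.
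Comparing the values at $x$ and at $z$ we get
\begin{equation}\label{eq:large}
  v(x)>K(\delta^{-d}-1)\geq0\,.
\end{equation}
On $B(x,\rho)$ we have $1-|y-z|\geq\delta/2-\rho\geq\delta/4$, so the second
derivatives of $\varphi$ are $O(\delta^{-d-2})$ there. By the choice of $x$ and
Taylor's formula, for $y\in B(x,\rho)$,
$$
  v(y)-v(x)\leq K[\varphi(y)-\varphi(x)]
  \leq K\nabla\varphi(x)\cdot(y-x)+c_0K\delta^{-d-2}|y-x|^2\,.
$$
We split the integral \eqref{eq:L} at $|y-x|=\rho$. Inside, the linear term
cancels by symmetry. Outside, we use \eqref{eq:upper} and
$\int_{B(x,\rho)^c}\nu(x,y)\,dy=c_2\rho^{-\alpha}$. With \eqref{eq:large} this
gives
\begin{align*}
  Lv(x)&\leq c_1K\delta^{-d-2}\rho^{2-\alpha}+\kappa\rho^{-d-\alpha}
        -c_2\rho^{-\alpha}v(x)\\
  &\leq K\rho^{-\alpha}\Big[c_2
     -\Big(c_2-c_1\varepsilon^2-\frac{\kappa}{K\varepsilon^d}\Big)\delta^{-d}\Big]\,.
\end{align*}
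Choose $\varepsilon$ and then $K$ so that
$c_1\varepsilon^2+\kappa/(K\varepsilon^d)\leq c_2/2$. Then
$$
  Lv(x)\leq c_2K(\varepsilon\delta)^{-\alpha}\,(1-\delta^{-d}/2)\,.
$$
The right hand side is nonpositive if $\delta\leq1/2$, and otherwise it is at
most $C_1=c_2K(2/\varepsilon)^\alpha$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $a,b\geq0$. Suppose that on $B(z,1)\cap\{f>0\}$ both $Lf$ and $Lg$ exist,
$Lf\geq-a$ and $Lg\leq-b$. Then
$$
  (\Lambda(g)+b)\,f(z)\leq C_2\,(\Lambda(f)+a)\,g(z)\,.
$$
\end{lemma}

\begin{proof}
If either bracket is zero, then so is the left hand side. Thus we may assume that
$\Lambda(f)+a=\Lambda(g)+b=1$. Let $C_2=\kappa(C_1+2)$, $u=f-C_2g$ and
$v=u^+=u+u^-$. Consider any $x\in B(z,1)$ with $v(x)>0$. Then $f(x)>0$, and $u^-$
vanishes near $x$. By \eqref{eq:lower} and $u^-\geq C_2g-f$,
\begin{align*}
  Lv(x)&=Lu(x)+\int_\Rd u^-(y)\nu(x,y)\,dy
   \geq-a+C_2b+\kappa^{-1}\Lambda(u^-)\\
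  &\geq-a+C_2b+\kappa^{-1}\big(C_2\Lambda(g)-\Lambda(f)\big)
   \geq C_2/\kappa-1>C_1\,.
\end{align*}
Since $\Lambda(v)\leq\Lambda(f)\leq1$, Lemma~\ref{lem:point} shows that $v(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bhp}]
By scaling we may take $r=4$. By (A) and monotone convergence in \eqref{eq:P}, it
suffices to prove \eqref{eq:bhp} with $D$ replaced by a bounded smooth open set
$U$ such that $x_1,x_2\in U$ and $\overline U\subset D$. This also covers
infinite values of $P_D$.

For $j=1,2$ let $f_j=G_U[\nu(\cdot,y_j)]$, which equals $P_U(\cdot,y_j)$ on $U$
and vanishes elsewhere. Since $y_j\notin\overline U$, by (B) the function $f_j$
is bounded and continuous, and $Lf_j=-\nu(\cdot,y_j)$ on $U$. As $|y_j|\geq4$,
\eqref{eq:lower} and \eqref{eq:upper} with $\rho=1$ yield
$$
  -\kappa\,w(y_j)\leq Lf_j\leq-\kappa^{-1}w(y_j)\quad\text{on } U\cap B_3\,.
$$
Let $n_j=\Lambda(f_j)+w(y_j)\in(0,\infty)$. Lemma~\ref{lem:comp}, applied at
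$z=x_1$ and at $z=x_2$, gives
$$
  n_2f_1(x_1)\leq\kappa^2C_2\,n_1f_2(x_1)\,,\qquad
  n_1f_2(x_2)\leq\kappa^2C_2\,n_2f_1(x_2)\,.
$$
Multiplying these and cancelling $n_1n_2$, we get \eqref{eq:bhp} with
$C_{d,\alpha}=\kappa^4C_2^2$.
\end{proof}

For a measure $\lambda\geq0$ on $D^c$ put
$P_D[\lambda](x)=\int P_D(x,y)\lambda(dy)$. If $\lambda_1,\lambda_2\geq0$ are
carried by $D^c\cap B_r^c$, then integration in $y_1$ and $y_2$ turns
\eqref{eq:bhp} into the familiar form
\begin{equation}\label{eq:int}
  P_D[\lambda_1](x_1)\,P_D[\lambda_2](x_2)\leq
  C_{d,\alpha}\,P_D[\lambda_2](x_1)\,P_D[\lambda_1](x_2)\,,
  \quad x_1,x_2\in D\cap B_{r/2}\,.
\end{equation}

\section{Convergence of ratios}\label{sec:limits}

Throughout this section $U$ is a bounded open set with smooth boundary, and
$p=d+\alpha$. For $s>0$ and a function $h$ smooth near $\overline U\cup B_{3s}$
we let
\begin{align*}
  F_sh(x)&=h(x)+\int_{B_{4s}^c}G_Uh(y)\,\nu(x,y)\,dy\,,\qquad x\in B_{3s}\,,\\
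  N_s(h)&=F_sh(0)+s^{-p}\int_{B_{4s}}G_Uh(y)\,w(y/s)\,dy\,.
\end{align*}
Both expressions are linear in $h$. The role of $F_sh$ is that, by (B),
\begin{equation}\label{eq:source}
  L(\ind_{B_{4s}}G_Uh)=-F_sh\quad\text{on } U\cap B_{3s}\,.
\end{equation}
Let $\cK_s$ be the convex cone of those $h$ for which
$$
  G_Uh\geq0\ \text{ on } B_{4s}\qquad\text{and}\qquad
  s|\nabla F_sh|\leq2p\,F_sh\ \text{ on } B_{3s}\,.
$$
We will also use the identity
\begin{equation}\label{eq:grad}
  |\nabla_x\nu(x,y)|=p\,\nu(x,y)/|x-y|\,.
\end{equation}

\begin{lemma}\label{lem:cone}
There are $\eta,\theta\in(0,1/2]$, determined by $d$ and $\alpha$, with the
following properties. For every $s>0$ we have $\cK_s\subset\cK_{\eta s}$. If
$h,k\in\cK_s$ and $N_s(k)\leq N_s(h)$, then $\theta G_Uk\leq G_Uh$ on $B_{2s}$,
and $h-\theta k\in\cK_{\eta s}$.
\end{lemma}

\begin{proof}
Replacing $U$ by $s^{-1}U$ and $h,k$ by $h(s\,\cdot),k(s\,\cdot)$, we may assume
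that $s=1$. Let $h\in\cK_1$, $u=\ind_{B_4}G_Uh$ and $F=F_1h$, so that
$N_1(h)=F(0)+\Lambda(u)$. The gradient condition implies that $F\geq0$ and
\begin{equation}\label{eq:flat}
  e^{-6p}F(0)\leq F\leq e^{6p}F(0)\quad\text{on } B_3\,.
\end{equation}
By \eqref{eq:source}, \eqref{eq:flat} and Lemma~\ref{lem:comp} with $f=u$,
$g\equiv1$ and $b=0$,
\begin{equation}\label{eq:sup}
  u\leq C_3N_1(h)\quad\text{on } B_2\,.
\end{equation}
Fix $\eta\in(0,1/2]$ such that $C_3\int_{B_{4\eta}}w\leq1/2$. Then
$F(0)+\int_{B_{4\eta}^c}uw\geq N_1(h)/2$. Now
$$
  F_\eta h(x)=F(x)+\int_{B_{4\eta}^c}u(y)\nu(x,y)\,dy\,,\qquad x\in B_{3\eta}\,,
$$
and $|x-y|\geq\eta$ in this integral. We apply \eqref{eq:lower},
\eqref{eq:upper} and \eqref{eq:flat} to bound $F_\eta h$, and we apply
\eqref{eq:grad} and $\eta|\nabla F|\leq pF$ to bound its gradient. The result is
\begin{equation}\label{eq:inside}
  c_3N_1(h)\leq F_\eta h\leq C_4N_1(h)\,,\qquad
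  \eta|\nabla F_\eta h|\leq p\,F_\eta h\qquad\text{on } B_{3\eta}\,.
\end{equation}
In particular $h\in\cK_\eta$, with a factor $2$ to spare in the gradient
condition.

Now let $k\in\cK_1$ and $N_1(k)\leq N_1(h)$. By \eqref{eq:source},
\eqref{eq:flat} and Lemma~\ref{lem:comp} with $f=\ind_{B_4}G_Uk$ and $g=u$, we
have $G_Uk\leq C_5G_Uh$ on $B_2\supset B_{4\eta}$. (If $N_1(h)=0$, this follows
from \eqref{eq:sup} for $k$.) Let $\theta=\min\{1/2,\,1/C_5,\,c_3/(3C_4)\}$. Then
$G_U(h-\theta k)\geq0$ on $B_2$. By \eqref{eq:inside} for $h$ and $k$, on
$B_{3\eta}$ we have $3\theta F_\eta k\leq F_\eta h$, and so
\[
  \eta|\nabla F_\eta(h-\theta k)|\leq p\,(F_\eta h+\theta F_\eta k)
  \leq2p\,F_\eta(h-\theta k)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:holder}]
As before, we take $r=4$ and replace $D$ by a bounded smooth open set $U$ with
$\overline U\subset D$, containing those of the points $x_i,y_j$ which lie in
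$D$. For the Poisson kernel let $h_j=\nu(\cdot,y_j)$. For the Green function let
$h_j\in C_c^\infty(U\setminus\overline B_4)$ be nonnegative and nonzero. In both
cases $h_1,h_2\in\cK_1$ by \eqref{eq:grad}, and $N_1(h_j)>0$. Put $f_j=G_Uh_j$.
We claim that
\begin{equation}\label{eq:claim}
  f_1(x_1)f_2(x_2)\leq(1+Ct^\gamma)f_2(x_1)f_1(x_2)\,,
  \qquad x_1,x_2\in B_{4t}\,,
\end{equation}
where $\eta^\gamma=1/(1+\theta)$ and $C=\theta^{-2}\eta^{-2\gamma}$. For the
Poisson kernel this is \eqref{eq:holder}. For the Green function we then let
$h_j$ run through an approximate identity at $y_j$, and use the continuity of
$G_U$ off the diagonal.

To prove the claim we multiply $h_2$ by a constant so that $N_1(h_1)=N_1(h_2)$.
By Lemma~\ref{lem:cone}, $\theta f_2\leq f_1\leq\theta^{-1}f_2$ on $B_2$, which
gives \eqref{eq:claim} for $t>\eta$. For $n\geq1$ we will find numbers
$M_n>m_n\geq\theta$ such that
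\begin{equation}\label{eq:nest}
  h_1-m_nh_2\in\cK_{\eta^n}\,,\qquad M_nh_2-h_1\in\cK_{\eta^n}\,,\qquad
  M_n-m_n\leq\theta^{-1}(1+\theta)^{1-n}\,.
\end{equation}
By Lemma~\ref{lem:cone} we can take $m_1=\theta$ and $M_1=1/\theta$. Given
\eqref{eq:nest}, let $h=h_1-m_nh_2$ and $k=M_nh_2-h_1$. The cone
$\cK_{\eta^{n+1}}$ contains $h$, $k$, and at least one of $h-\theta k$ and
$k-\theta h$. Accordingly, we take as $(m_{n+1},M_{n+1})$ the pair
$$
  \Big(\frac{m_n+\theta M_n}{1+\theta}\,,\,M_n\Big)\qquad\text{or}\qquad
  \Big(m_n\,,\,\frac{M_n+\theta m_n}{1+\theta}\Big)\,.
$$
In either case the difference $M_n-m_n$ is divided by $1+\theta$, which completes
the induction.

If $\eta^{n+1}<t\leq\eta^n$, then \eqref{eq:nest} yields
$m_nf_2\leq f_1\leq M_nf_2$ on $B_{4t}$, and
$M_n/m_n\leq1+\theta^{-2}\eta^{\gamma(n-1)}\leq1+Ct^\gamma$. This proves
\eqref{eq:claim}.
\end{proof}

By integration, \eqref{eq:int} holds on $D\cap B_{tr}$ with the constant
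$1+Ct^\gamma$, which contains \cite[Lemma~8]{BKK}. Recall that if $D$ is
Greenian, then $G_D$ is symmetric, positive and finite off the diagonal of
$D\times D$. We obtain the existence and regularity of the Martin kernel at all
finite boundary points.

\begin{corollary}
Let $D$ be Greenian and $x,x_0\in D$. The function
$v\mapsto G_D(x,v)/G_D(x_0,v)$ extends to a positive function on
$\overline D\setminus\{x,x_0\}$ which is locally H\"older continuous with
exponent $\gamma$.
\end{corollary}

\begin{proof}
Let $v_1,v_2\in D$, $\dist(v_1,\{x,x_0\})>r$ and $|v_1-v_2|<r/2$. We move the
origin to $v_1$. By Theorem~\ref{th:holder} and the symmetry of $G_D$, the
logarithms of the values at $v_1$ and $v_2$ differ by at most
$C(|v_1-v_2|/r)^\gamma$.
\end{proof}

\section{Miscellanea}\label{sec:misc}

\begin{remark}
The global form of UBHP, \cite[Theorem~4]{BKK}, requires no covering argument.
Let $E$ be a compact subset of an open set $V$. After a dilation,
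$\dist(E,V^c)\geq2$ and $E\subset B_R$ for some $R$. With
$\kappa=(R+3)^{d+\alpha}$, the bounds \eqref{eq:lower} and \eqref{eq:upper} hold
for $x\in B_{R+1}$, and the proofs in Section~\ref{sec:bhp} apply to every
$z\in E$. Thus \eqref{eq:bhp} holds for $x_1,x_2\in D\cap E$ and
$y_1,y_2\in D^c\cap V^c$, with a constant depending only on $d$, $\alpha$ and
$R$.
\end{remark}

\begin{remark}
An approximate factorization in the spirit of \cite[Lemma~7]{BKK} is now a
consequence. Let $D\subset B_4$ and $s_D=G_D1$. For smooth $U$ with
$\overline U\subset D$ we have $Ls_U=-1$ on $U$, and
$\Lambda(s_U)\leq\Lambda(s_{B_4})<\infty$. We apply Lemma~\ref{lem:comp} to $s_U$
and $P_U(\cdot,y)$, in both orders, and let $U$ increase to $D$. Up to factors
depending only on $d$ and $\alpha$,
$$
  P_D(x,y)\approx s_D(x)\Big(w(y)+\int_DP_D(v,y)w(v)\,dv\Big)\,,
  \qquad x\in D\cap B_2\,,\ |y|\geq4\,.
$$
\end{remark}

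\begin{remark}
Lemmas~\ref{lem:point} and~\ref{lem:comp} use only the size of $\nu$ and the
cancellation of linear terms. They remain true for every measurable kernel $J$
which is comparable with $\nu$ and satisfies $J(x,x+y)=J(x,x-y)$, with constants
depending also on the comparability bounds. For bounded pointwise solutions this
removes the dependence on the open set from \cite[Theorem~1.1]{RS}. For such
operators, and for harmonic functions defined probabilistically, uniformity was
proved in \cite{CC}.
\end{remark}

\end{document}
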